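# Froissart boundary for the gluon structure function and for deep inelastic slopes, from locality

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive small-$x$ boundaries for deep inelastic scattering without the dipole picture, vector dominance or a small-$x$ evolution equation. The inputs are locality, the mass gap, analyticity in $t$ and the short-distance expansion. For the transverse photon and for the gluonic probe, the square root of the cross section changes between two virtualities by at most a calculable constant times $\ln s$. The gluon structure function itself grows at fixed $Q^2$ no faster than $x^{-1/2}/\ln^2x$, with a coefficient fixed by the gravitational form factor of the proton.

## 1. Introduction.

The HERA measurements [2] show that $F_2$, and the gluon density extracted from it, rise roughly as a power of $1/x$. One expects unitarity to restrain this rise, but the Froissart–Martin theorem [3] does not apply. At lowest order in the coupling of the probe, the unitarity relation puts no upper limit on a partial wave.

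Ayala, Gay Ducati and Levin [1] applied unitarity instead to the colour dipole in the wave function of the probe [4]. Keeping dipoles larger than $1/Q$, they found

$$
\frac{\partial F_2}{\partial\ln Q^2}<\frac{Q^2b_0^2}{3\pi^2},\qquad 
\frac{\partial^2\,xG}{\partial\ln Q^2\,\partial\ln(1/x)}<\frac{2Q^2b_0^2}{\pi^2},\qquad b_0\simeq\frac{\ln s}{2m_\pi}. \tag{1}
$$

Later boundaries also rest on models. Gribov's black disc formula [5] gives $F_2\lesssim Q^2\ln^3(1/x)$ [6], and the power becomes $5/2$ if GLAP evolution fixes the largest absorbed mass [7]. Saturation models give logarithmic limits on the gluon density [8], although perturbative evolution alone violates the Froissart bound [9]. The dipole picture also restricts ratios of $F_2$ at equal energy and different $Q^2$ [10]. As far as we know, the only model-independent restriction on the gluon structure function is the momentum sum rule, which allows growth like $1/x$.

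Our aim is to remove the model. Let a bar denote the average over $\bar s/2\le s\le\bar s$, and let $\rho$ be the vacuum spectral density of the probe. Under the four assumptions of section 2.2 we prove, for both probes of Eq. (1),

$$
\Big|\sqrt{\bar\sigma(Q_1^2)}-\sqrt{\bar\sigma(Q_2^2)}\Big|^2\le(1+o(1))\,\frac{\pi}{m_\pi^2}\,V\ln^2\bar s,\qquad
V(Q_1^2,Q_2^2)=\int dM^2\rho(M^2)\Big[\frac1{M^2+Q_1^2}-\frac1{M^2+Q_2^2}\Big]^2 . \tag{2}
$$

For the gauge-invariant gluon structure function $\mathcal G$, which equals $xG$ at leading order, we prove at fixed $Q^2$

$$
\bar{\mathcal G}\le(1+o(1))\,\frac{8\sqrt{f_g}}{\pi^{3/2}}\Big[\frac{\alpha_S(\mu^2=\sqrt{\bar s}\,)}{\alpha_S(Q^2)}\Big]^2\sqrt{\bar s}\int d^2b\,\sqrt{S(b)} . \tag{3}
$$

Here $f_g=16/(16+3N_f)$, and $S(b)$ is the transverse momentum-density profile of the proton. The proton mass is set to 1.

The proof turns Gribov's space-time picture [5] into an inequality. Before and after crossing the target, the probe is spacelike to an operator that creates the proton, so it produces hadrons as it would in the vacuum. Commutativity and positivity are used in a related way to bound the Regge limit of conformal correlators [11]. We remove the time spent inside the target by subtractions of Pauli–Villars type.

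## 2. Unitarity constraint without dipoles.

### 2.1 Partial waves of a virtual probe (general formulae).

Let $q^2=-Q^2\le0$, $P=p+q$ and $s=P^2$, and let $k$ be the c.m. momentum. The cross section for a local operator $O$ is

$$
\sigma(s,Q^2)=\frac1{4k\sqrt s}\int d^4z\,e^{iqz}\langle p|O^\dagger(z)O(0)|p\rangle . \tag{4}
$$

Helicities are averaged throughout. We use two probes.

The first is the transverse photon, $O=\epsilon\cdot J$, with $\sigma_T\simeq4\pi^2\alpha F_T/Q^2$. In momentum space, $\langle0|J^\mu J^\nu|0\rangle=2\pi\rho(l^2)(l^\mu l^\nu/l^2-g^{\mu\nu})$ for $l^0>0$, with

$$
\rho(M^2)=\frac{\alpha}{3\pi}M^2R_{ee}(M^2). \tag{5}
$$

Here $R_{ee}$ is the usual $e^+e^-$ annihilation ratio.

The second is the trace $\Theta$ of the energy-momentum tensor, with connected correlator $2\pi\rho(l^2)$. This is the renormalization-group invariant form of the gluonic current of Refs. [4, 12]. At short distances $\Theta=-\frac a4F^2$, where

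$$
a(Q^2)=\Big(11-\frac{2N_f}3\Big)\frac{\alpha_S(Q^2)}{2\pi}\sim\frac2{\ln Q^2}.
$$

Its two-gluon vertex has modulus $a|l_1\cdot l_2|$. Hence, at leading order, $\rho=a^2M^4/8\pi^2$ and $\sigma_\Theta=\frac\pi4a^2xG$. We define $\mathcal G$ to all orders and all twists by

$$
\sigma_\Theta(s,Q^2)=\frac\pi4\,a^2(Q^2)\,\mathcal G(s,Q^2). \tag{6}
$$

The hadronic state produced by a wave packet $H$ is

$$
\Psi(Q^2)=\int d\tilde q\,d\tilde p\;H(q,p)\int d^4z\,e^{-iqz}O(z)|p\rangle , \tag{7}
$$

where $d\tilde q=d^3q/(2\pi)^32\omega$, $\omega=q^0=\sqrt{\vec q^{\,2}-Q^2}$, and $d\tilde p$ is the invariant measure for the proton.

Take definite c.m. helicities [13], with difference $\lambda$. Let $H$ be $(16\pi^2\sqrt s/k)^{1/2}\phi(P)Y(\hat e)$ times unit spin wave functions, where $\hat e$ is the c.m. direction of the probe and $Y$ is axially symmetric.

By Poincaré invariance, $\Psi$ has the partial wave expansion of a two-particle state. Its coefficients $\gamma_J(s,Q^2)$ are vectors in the space of hadronic states of mass $\sqrt s$ and spin $J$. For packets with the same $\phi$ and $Y$,

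$$
\Big\|\sum_ic_i\Psi(Q_i^2)\Big\|^2=\int\frac{d^4P}{(2\pi)^4}|\phi|^2\sum_J|Y_J|^2\Big\|\sum_ic_i\gamma_J(s,Q_i^2)\Big\|^2, \tag{8}
$$

where $Y_J=\sqrt{(2J+1)/4\pi}\int d\Omega\,Y d^J_{\lambda\lambda}$. The absorptive part of the non-flip amplitude is

$$
\sigma(s,Q^2;t)=\frac\pi{k^2}\sum_J(2J+1)\|\gamma_J\|^2d^J_{\lambda\lambda}(\theta),\qquad\cos\theta=1+\frac t{2k^2}, \tag{9}
$$

and equals $\sigma$ at $t=0$. For a hadronic projectile one would have $\|\gamma_J\|\le2$. We need a substitute for this inequality.

For a set $B$ of impact parameters $b=2J/\sqrt s$, define the seminorm

$$
\|\gamma\|_B^2=\frac2{\bar s}\int_{\bar s/2}^{\bar s}ds\,\frac{4\pi}s\sum_{b\in B}(2J+1)\|\gamma_J\|^2 . \tag{10}
$$

If $B$ is the whole plane, this is $\bar\sigma$ times $1+O((1+Q^2)/\bar s)$.

### 2.2 Properties of the amplitudes.

We assume the following.

**1. Locality and spectrum.** The probe and an interpolating field $\psi$ of the proton are Wightman fields, and they commute at spacelike separation. The vacuum is unique, and all other states have mass at least $m_\pi$. The proton mass shell is isolated in the spectrum created by $\bar\psi$.

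**2. The vacuum at short distances.** For both probes $\int_0^X\rho\,dM^2\le CX^3$. For $\Theta$, as asymptotic freedom requires,

$$
\int_0^X\rho\,dM^2\sim\frac{a^2(X)X^3}{24\pi^2}\qquad(X\to\infty). \tag{11}
$$

**3. Analyticity in $t$.** For $0\le t<4m_\pi^2$ and $Q^2\ge0$,

$$
\mathcal M(Q^2,t)\equiv\int_4^\infty\frac{ds\;\sigma(s,Q^2;t)}{(s+Q^2)^2}\le\frac{C(t)}{1+Q^2}. \tag{12}
$$

Convergence of this integral is the usual input of the Froissart–Martin theorem, namely a dispersion relation with two subtractions. The $Q^2$ dependence is allowed by the operator product expansion, since $Q^2\mathcal M\simeq\int dx\,\sigma$.

**4. The momentum sum rule.** For $\Theta$ and real $t<4m_\pi^2$,

$$
\lim_{Q^2\to\infty}\frac{Q^2\mathcal M(Q^2,t)}{a^2(Q^2)}=\frac\pi4f_gA(t),\qquad A(-\Delta^2)=\int d^2b\,e^{i\Delta\cdot b}S(b). \tag{13}
$$

This is the spin-two term of the off-forward operator product expansion [14]. The gravitational form factor $A$ obeys $A(0)=1$, and $f_g$ is the limiting momentum fraction of gluons [15]. We take $S$ to be continuous. This assumption is used only for Eq. (3).

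Property 3 controls large impact parameters in the standard way. For $t>0$ write $\cos\theta=\cosh\chi$. Then

$$
d^J_{\lambda\lambda}=\cosh^{2|\lambda|}(\chi/2)\,P^{(0,2|\lambda|)}_{J-|\lambda|}(\cosh\chi)\ge P_{J-|\lambda|}(\cosh\chi)\ge I_0\big((J-|\lambda|)\chi\big). \tag{14}
$$

The first inequality holds term by term in powers of $(\cosh\chi\pm1)/2$. The second follows from Laplace's integral and $\cosh\chi+\sinh\chi\cos\varphi\ge e^{\chi\cos\varphi}$. Since $\chi\simeq\sqrt t/k$, for any $\nu<\sqrt t$ and $Q^2\le\bar s^{3/5}$ we obtain

$$
\|\gamma(Q^2)\|^2_{b\ge R}\le C\,\bar s\,\mathcal M(Q^2,t)\,e^{-\nu R}. \tag{15}
$$

### 2.3 The constraint from locality.

Fix $0\le r_1<r_2$ and $\eta>0$. Let $B$ be the ring $r_1L\le b<r_2L$, of area $|B|$, where $1\le L\le\ln^2\bar s$. We shall show that for $0\le Q_1^2<Q_2^2\le C\sqrt{\bar s}$ and large $\bar s$,

$$
\boxed{\;\|\gamma(Q_1^2)-\gamma(Q_2^2)\|_B\le(2+\eta)\sqrt{|B|\,V(Q_1^2,Q_2^2)}+(1+Q_2)\,\bar s^{-1/100}\;} \tag{16}
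$$

uniformly in $L$, $Q_1$ and $Q_2$.

**(i) Subtractions.** Consider first a fixed number of virtualities $Q_i^2\in[0,\bar s^{3/5}]$, with bounded coefficients satisfying

$$
\sum_ic_i\,(Q_i^2)^j=0,\qquad j=0,\dots,n-1. \tag{17}
$$

The integer $n$ will be large but independent of $\bar s$. By Taylor's theorem,

$$
\Big|\sum_ic_iF(Q_i^2)\Big|\le C\,\bar s^{3n/5}\sup|F^{(n)}|. \tag{18}
$$

Put $\Psi=\sum c_i\Psi(Q_i^2)$ and $V_c=\int dM^2\rho\,\big|\sum c_i/(M^2+Q_i^2)\big|^2$.

**(ii) The wave packet.** Define the c.m. frame by a light-front boost, with $P^+=P^0+P^3$. Choose

$$
\phi=g(s/\bar s)\,g_1(P^+/s)\,g_2(P_\perp),\qquad Y=\pi L^2\sqrt s\;h(L\sqrt s\,\hat e_\perp/2)\quad(\hat e_3>0), \tag{19}
$$

and $Y=0$ for $\hat e_3\le0$. All four functions are smooth and have compact support, which for $g$ and $g_1$ lies in $(0,\infty)$.

We take $g\ge1$ on $[\frac12,1]$, with $\int g^2$ close to $\frac12$. We take $h$ radial, with Fourier transform $\hat h\ge1$ on $r_1\le r\le r_2$ and $\int d^2r\,\hat h^2$ close to $\pi(r_2^2-r_1^2)$. Such an $h$ is obtained by truncating the inverse transform of a smoothed step function.

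Since $-k\hat e_\perp=p_\perp-(p^+/P^+)P_\perp$, the proton momentum stays in a fixed compact set. Its velocity is therefore at most some $v<1$. Also $q_\perp$ is bounded and $q^3$ is of order $\bar s$.

We have $|H|\le C\sqrt{\bar s}L^2$, and each derivative with respect to $q^\mu$ or $\vec p$ costs at most a factor $CL$. This includes the spin factors. They are generated by a rotation through an angle $O(\bar s^{-1/2})$ placed between two boosts of rapidities $\pm\frac12\ln\bar s+O(1)$, and this product is a bounded smooth function of the scaled variables.

The norm $Z^2=\int d\tilde q\,d\tilde p\,|H|^2$ is independent of $Q^2$ and is of order $\bar sL^2$. The Mehler–Heine formula $d^J_{\lambda\lambda}(\theta)=J_0(J\theta)+o(1)$, uniform for bounded $J\theta$, gives

$$
|Y_J|^2=\frac{4\pi}s(2J+1)\big[\hat h^2(b/L)+o(1)\big]\quad(b\le r_2L),\qquad\int d\Omega\,|Y|^2=(1+o(1))L^2\!\int d^2r\,\hat h^2 .
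$$

The $P^+$ and $P_\perp$ integrals in Eq. (8) give a factor independent of $s$, and all terms in the sum over $J$ are non-negative. Therefore, with $\eta'$ as small as we wish,

$$
\Big\|\sum_ic_i\gamma(Q_i^2)\Big\|_B\le(1+\eta')\sqrt{|B|}\;\frac{\|\Psi\|}Z . \tag{20}
$$

It remains to bound $\|\Psi\|$. Suppressing spin indices, write

$$
\Psi=\int d\tilde p\;O(f_p)|p\rangle,\qquad f_p(z)=\sum_ic_i\int d\tilde q_i\,H(q_i,p)\,e^{-iq_iz}, \tag{21}
$$

where $O(f)=\int d^4z\,f(z)O(z)$.

Let $\tau_0=\bar s^{1/20}$, and let $\xi(w)$ be a smooth non-decreasing function equal to 0 for $w\le1$ and 1 for $w\ge2$. Insert $1=\xi_-+\xi_0+\xi_+$, with $\xi_\pm=\xi(\pm z^0/\tau_0)$. This splits $\Psi$ into $\Psi_-+\Psi_0+\Psi_+$.

**(iii) Inside the target.** For $|z^0|\le2\tau_0$, each $Q^2$ derivative of $He^{-i\omega z^0}/2\omega$ at fixed $\vec q$ gives a factor $O(\tau_0/\bar s)$. By Eq. (18), the sum over $i$ gains a factor $\bar s^{-7n/20}$.

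Wightman functions are tempered, so $\|\Psi_0\|$ is bounded by one fixed Schwartz seminorm of $\xi_0f_p(z)$ in the variables $z$ and $\vec p$. Hence $\|\Psi_0\|\le C\bar s^{N-7n/20}$, with $N$ independent of $n$. For large $n$ this is $O(1/\bar s)$.

**(iv) Before and after the target.** Let $\zeta(z^0)$ be a smooth cutoff supported in $\tau\le-z^0\le\tau^{41}$, where $\tau\ge\tau_0$. We claim that

$$
\Big\|\int d\tilde p\,O(\zeta f_p)|p\rangle\Big\|^2=\int d\tilde p\,\big\|O(\zeta f_p)|0\rangle\big\|^2+O(\tau^{-\infty}). \tag{22}
$$

Create the proton at time $-\tau/2$ with the Haag–Ruelle operator [16]

$$
N^\dagger(p)=\int d^4y\;w(y^0+\tau/2)\,e^{-ipy}\,\bar\psi(y)u(p).
$$

Here $u$ is a suitably normalized spinor and $\int w=1$. The Fourier transform of $w$ is smooth and supported in a small interval around zero. Property 1 gives

$$
N^\dagger(p)|0\rangle=|p\rangle,\qquad N(p')N^\dagger(p)|0\rangle=\langle p'|p\rangle\,|0\rangle .
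$$

The second relation holds because $(p-p')^2\le0$, so the vector has no component of mass $m_\pi$ or more.

The vector on the left of Eq. (22) is thus $\int d^4z\,d^4y\,F(z,y)\,O(z)\bar\psi(y)|0\rangle$, with

$$
F=\zeta(z^0)\,w(y^0+\tau/2)\int d\tilde p\,e^{-ipy}u(p)f_p(z).
$$

Put $\delta=(1-v)/20$. The function $F$ is negligible in three regions.

- For $|y^0+\tau/2|\ge\delta\tau$, the Schwartz function $w$ is negligible.
- For $|y^0+\tau/2|\le2\delta\tau$ and $|\vec y|\ge v\tau/2+3\delta\tau$, the $\vec p$ gradient of the phase $py$ is at least $\delta\tau$. Each integration by parts gains a factor $O(L/\tau)$.
- For $|\vec z|\le|z^0|-\delta\tau$, the derivative of $qz$ with respect to $|\vec q|$ has modulus at least $\delta\tau+|z^0|(|\vec q|/\omega-1)$, since $|\vec q|\ge\omega$. Higher derivatives are bounded by a constant times this quantity. Each integration by parts again gains $O(L/\tau)$.

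All other factors are fixed powers of $\tau$. At a cost $O(\tau^{-\infty})$ in every Schwartz seminorm, we may therefore cut $F$ smoothly to

$$
|y^0+\tau/2|\le2\delta\tau,\qquad|\vec y|\le v\tau/2+4\delta\tau,\qquad|\vec z|\ge|z^0|-2\delta\tau .
$$

For any such $y$ and $z$ we have $|\vec z-\vec y|-|z^0-y^0|\ge[(1-v)/2-8\delta]\tau>0$, so they are spacelike separated.

The squared norm involves $\langle0|\psi(y')O(z')O(z)\bar\psi(y)|0\rangle$, and we can now move $\psi(y')$ to the right of both probes. Restoring $F$ and using the relation for $NN^\dagger|0\rangle$ proves Eq. (22).

Now split $\xi_-$ into a piece with $-z^0\le2\bar s^2$ and dyadic pieces with $\tau=2^j\bar s^2$. A vacuum intermediate state of momentum $l$, with $\vec l=\vec q$ and $l^2=M^2$, has

$$
l^0-\omega=\frac{M^2+Q^2}{l^0+\omega}\ge\frac{\rm const}{\bar s}.
$$

For a dyadic piece $\tau(l^0-\omega)\gtrsim\sqrt\tau$, so the vacuum term in Eq. (22) is itself $O(\tau^{-\infty})$. The dyadic series therefore converges, which also justifies the use of sharp $Q^2$ in Eq. (7). It follows that

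$$
\|\Psi_-\|\le\Big[\int d\tilde p\,\|O(\xi_-f_p)|0\rangle\|^2\Big]^{1/2}+O(\bar s^{-\infty}).
$$

The same holds for $\Psi_+$. The proton is stable, so it can equally be created at time $+\tau/2$.

**(v) The vacuum term.** For the scalar probe, the square bracket above equals

$$
\int d\tilde p\int\frac{d^3l}{(2\pi)^32l^0}\int dM^2\rho\,|\hat f|^2,\qquad\hat f=-i\sum_i\frac{c_i\,\Phi(Q_i^2)}{M^2+Q_i^2}, \tag{23}
$$

where

$$
\Phi(Q^2)=H(q,p)\,\frac{l^0+\omega}{2\omega}\,U\big((l^0-\omega)\tau_0\big),\qquad U(E)=\int dw\,\xi'(w)e^{-iEw}.
$$

The function $U$ decreases rapidly, and $|U|\le1$.

For $M^2>\bar s^{2/3}$, each $Q^2$ derivative of $\Phi/(M^2+Q^2)$ gives a factor $O(\bar s^{-2/3})$. Equation (18) then gains $\bar s^{-n/15}$. The remaining integral is bounded by a fixed power of $\bar s$, so this region is negligible for large $n$.

For $M^2\le\bar s^{2/3}$ we have

$$
\Phi(Q_i^2)=\Phi(0)+O(\bar s^{-7/20})\sup|H|,\qquad|\Phi(0)|\le(1+o(1))\,|H|_{Q^2=0}.
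$$

The term $\Phi(0)$ contributes at most $(1+o(1))Z^2V_c$. By property 2, $\int^{\bar s^{2/3}}dM^2\rho/M^4\le C\bar s^{2/3}$, so the remainder has squared norm $O(Z^2L^2\bar s^{-1/30})$.

For the photon, $|\hat f|^2$ is replaced by

$$
|\hat f_\perp|^2+\big|l^0\hat f_\parallel-|\vec l\,|\hat f^0\big|^2/M^2,
$$

with components taken relative to $\vec l$. The region of large $M$ and the first term are treated as before, since $|\epsilon_\perp|=1$ at $Q^2=0$. In the second term, $\epsilon\cdot q=0$ gives

$$
l^0\epsilon_\parallel-|\vec l\,|\epsilon^0=\epsilon^0\,\frac{l^0\omega-\vec l^{\,2}}{|\vec l\,|}=O\Big(\frac{M^2+Q^2}{\bar s}\Big).
$$

This term therefore adds only $O(Z^2L^2\bar s^{-2/3})$.

For both probes, then, $\|\Psi_\pm\|\le Z\,[(1+o(1))\sqrt{V_c}+CL\bar s^{-1/60}]$. The triangle inequality and Eq. (20) give

$$
\Big\|\sum_ic_i\gamma(Q_i^2)\Big\|_B\le(2+\eta)\sqrt{|B|V_c}+CL^2\bar s^{-1/60}. \tag{24}
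$$

**(vi) Removing the subtractions.** Take coefficients $+1$ at $Q_1^2$, $-1$ at $Q_2^2$, and $d_j$ at $jX$, where $X=\bar s^{3/5}/n$ and $j=1,\dots,n$. Equation (17) is then a Vandermonde system. Its solution obeys $\sum d_j=0$ and $d_j=O(Q_2^2/X)$.

By Eq. (12) at $t=0$, $\|\gamma(jX)\|_B^2\le C\bar s/X$. The extra terms thus change the left side of Eq. (24) by $O(Q_2^2\bar s^{-2/5})$.

Also $|\sum d_j/(M^2+jX)|\le CQ_2^2/(M^2+X)^2$. By property 2, $\sqrt{V_c}\le\sqrt V+CQ_2^2\bar s^{-3/10}$. Since $Q_2\le C\bar s^{1/4}$, Eq. (16) follows.

## 3. Froissart boundary for the photon slope.

In Eq. (16) take $B$ to be the disc of radius $(1+\eta)b_0$, where from now on $b_0=\ln\bar s/2m_\pi$. Outside the disc, use Eq. (15) with $\nu$ close to $2m_\pi$. That region contributes a negative power of $\bar s$.

Hence for every $\eta>0$ there is an $\varepsilon>0$ such that, for large $\bar s$,

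$$
\boxed{\;\Big|\sqrt{\bar\sigma(Q_1^2)}-\sqrt{\bar\sigma(Q_2^2)}\Big|\le(1+\eta)\sqrt{4\pi b_0^2\,V(Q_1^2,Q_2^2)}+(1+Q_2)\,\bar s^{-\varepsilon}\;} \tag{25}
$$

for both probes and all $0\le Q_1^2<Q_2^2\le C\sqrt{\bar s}$. This proves Eq. (2).

For the photon, $V$ is a convergent integral of the measured ratio $R_{ee}$. In a narrow bin, with $R_{ee}$ approximated by a constant, $V=\alpha R_{ee}(\Delta\ln Q^2)^2/18\pi$. Thus

$$
Q^2\left[\frac{\Delta\sqrt{\bar F_T/Q^2}}{\Delta\ln Q^2}\right]^2\lesssim\frac{R_{ee}}{18\pi^2}\,Q^2b_0^2 . \tag{26}
$$

This is the model-independent counterpart of the first inequality in Eq. (1). The slope is now taken at fixed $s$, and it refers to the complete transverse cross section.

Equation (25) includes $Q_1^2=0$, so it bears on the matching with photoproduction raised in Ref. [1]. It has two consequences.

- If $\bar\sigma_T=O(\ln^2\bar s)$ at one virtuality, the same is true at all virtualities. The coefficient of $\ln^2s$ in fits such as Ref. [17] must then obey Eq. (2).
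- If $\bar\sigma_T/\ln^2\bar s\to\infty$ along a sequence of energies, then $\bar\sigma_T(Q^2)/\bar\sigma_{\gamma p}\to1$ along it for every $Q^2$. In particular, a $\ln^3s$ or $\ln^{5/2}s$ term must have the same coefficient for real and virtual photons.

## 4. Boundary for the gluon structure function.

Both consequences hold for $\Theta$ as well. In a narrow bin at large $Q^2$, Eq. (11) gives $V\simeq a^2Q^2(\Delta\ln Q^2)^2/24\pi^2$. The counterpart of the second inequality in Eq. (1) is therefore

$$
\left[\frac1a\,\frac{\Delta\big(a\sqrt{\bar{\mathcal G}}\,\big)}{\Delta\ln Q^2}\right]^2\lesssim\frac2{3\pi^2}\,Q^2b_0^2 . \tag{27}
$$

To bound $\mathcal G$ itself, we compare the fixed virtuality $Q^2$ with a large one, $\Lambda^2$, at which the sum rule applies. Equation (11) gives, after integration by parts,

$$
V(Q^2,\Lambda^2)\le V(0,\Lambda^2)=(1+o(1))\,\frac{a^2(\Lambda^2)\Lambda^2}{8\pi^2}. \tag{28}
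$$

We first resolve the sum rule in impact parameter. Let $\mu_\Lambda$ be the rotation-invariant measure that gives the circle $b=J/k$ the weight

$$
\frac{4\Lambda^2}{\pi f_ga^2(\Lambda^2)}\;\frac\pi{k^2}(2J+1)\|\gamma_J(s,\Lambda^2)\|^2\,\frac{ds}{(s+\Lambda^2)^2}.
$$

Note that $k\ge\Lambda$. Equation (13) at one positive $t$, together with Eq. (14), bounds an exponential moment of $\mu_\Lambda$ uniformly for large $\Lambda$.

For $t<0$ we have $|d^J_{\lambda\lambda}|\le1$, and $d^J_{\lambda\lambda}\to J_0(b\sqrt{-t})$ uniformly for bounded $b$. So the Fourier transform of $\mu_\Lambda$ tends to $A(t)$. By Lévy's continuity theorem, $\mu_\Lambda\to S(b)\,d^2b$. The exponential moment also shows that $\int d^2b\sqrt S<\infty$.

Let $B$ be a fixed ring, and put $S_B=\int_Bd^2b\,S$. Take $\Lambda^2$ proportional to $\sqrt{\bar s}$, so that $J/k=(1+o(1))\,2J/\sqrt s$ in the averaging interval. Keeping only this interval in $\mu_\Lambda$, we find

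$$
\|\gamma(\Lambda^2)\|_B^2\le\frac\pi2f_g\,a^2\,\frac{\bar s}{\Lambda^2}\,\big(S_B+o(1)\big). \tag{29}
$$

Here and in the rest of this section, $a=a(\sqrt{\bar s}\,)\sim4/\ln\bar s$. Equations (16), (28) and (29) give

$$
\|\gamma(Q^2)\|_B\le(1+o(1))\,a\left[\Lambda\sqrt{\frac{|B|}{2\pi^2}}+\frac1\Lambda\sqrt{\frac{\pi f_g\bar s\,(S_B+o(1))}2}\,\right].
$$

The right side is smallest at $\Lambda^4=\pi^3f_g\bar s\,S_B/|B|$. If $S_B=0$, we take $\Lambda^2/\sqrt{\bar s}$ arbitrarily small instead. In either case

$$
\|\gamma(Q^2)\|_B^2\le2a^2\sqrt{\frac{f_g\bar s}\pi}\,\Big(\sqrt{|B|S_B}+o(1)\Big). \tag{30}
$$

We divide a fixed disc $b<b_1$ into thin rings. The sum of $\sqrt{|B|S_B}$ over them tends to $\int_{b<b_1}d^2b\sqrt S$ as their width goes to zero.

Outside this disc we use dyadic rings $L\le b<2L$, with $b_1\le L\le\ln^2\bar s$, and choose $\Lambda^2=\sqrt{\bar s}/L^3$ in each. Equations (16) and (28), with Eqs. (13) and (15) at $t=2m_\pi^2$, give

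$$
\|\gamma(Q^2)\|_B^2\le Ca^2\sqrt{\bar s}\,\big(L^{-1}+L^3e^{-m_\pi L}\big).
$$

These rings contribute at most $Ca^2\sqrt{\bar s}/b_1$ in total. The region $b>\ln^2\bar s$ is negligible by Eq. (15). Letting $\bar s\to\infty$ and then $b_1\to\infty$, we obtain for every fixed $Q^2$

$$
\boxed{\;\limsup_{\bar s\to\infty}\;\frac{\ln^2\bar s}{\sqrt{\bar s}}\;\bar\sigma_\Theta(Q^2)\le32\sqrt{\frac{f_g}\pi}\int d^2b\,\sqrt{S(b)}\;} \tag{31}
$$

With the definition (6), this is Eq. (3).

The coefficient involves no unknown constant once $A(t)$ is known. For example, the Gaussian profile $S=e^{-b^2/R^2}/\pi R^2$ has $\int d^2b\sqrt S=2\sqrt\pi R$. Writing $\sqrt{\bar s}\simeq Q/\sqrt x$, we get

$$
\bar{\mathcal G}\lesssim\frac{16\sqrt{f_g}}\pi\Big[\frac{\alpha_S(\sqrt{\bar s}\,)}{\alpha_S(Q^2)}\Big]^2\frac{QR}{\sqrt x}. \tag{32}
$$

In Regge language, the intercept seen by the gluonic probe cannot exceed $3/2$, whereas the sum rule alone allows $2$.

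## 5. Parameter for the shadowing corrections and sharpness.

The boundary (31) is a power, while Eq. (1) suggests a logarithm. The difference comes from fluctuations smaller than $1/Q$, which Eq. (1) omits. Two observations indicate that it is not an artefact of our estimates.

First, let $\Lambda\to\infty$ with $\Lambda^2\le\sqrt{\bar s}$. Equations (25) and (28) give, for any fixed $Q^2$,

$$
\left|\sqrt{\frac{\bar\sigma_\Theta(Q^2)}{\bar\sigma_\Theta(\Lambda^2)}}-1\right|\le\frac{1+o(1)}{\sqrt{\hat\kappa}},\qquad\hat\kappa=\frac{\pi^2\,\bar{\mathcal G}(\Lambda^2)}{2\Lambda^2b_0^2}. \tag{33}
$$

The shadowing parameter of Refs. [1, 18], evaluated with $\mathcal G$ and radius $b_0$, is $\kappa=(N_c\alpha_S/\pi)\hat\kappa$. So $\hat\kappa$ can be large while $\kappa$ is still small.

Suppose that $\hat\kappa\ge4$ along a curve $\Lambda(\bar s)$ that outgrows every power of $\ln\bar s$, as the double logarithmic approximation suggests. Then Eq. (33) gives $\bar\sigma_\Theta(Q^2)\gtrsim a^2(\Lambda^2)\Lambda^2b_0^2$, and no logarithmic boundary on $\mathcal G$ holds at any $Q^2$. We do not prove the supposition.

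Second, the exponent $1/2$ cannot be lowered using only Eq. (16) and the sum rule. Take $a$ constant and $\rho=C_0M^4$, with $C_0=a^2/8\pi^2$. Consider the vectors

$$
\gamma(s,Q^2;b)=\big(1-e^{\,i\,\Omega(b)\,s\,r^4}\big)\,Q^2K_2(Qr)\;\in\;L^2(2C_0\,r\,dr),\qquad\Omega=\frac{5\pi^2}{32}f_gS(b). \tag{34}
$$

This is the eikonal form of graviton exchange in holographic deep inelastic scattering [19, 20]. In that setting, Ref. [20] found that the dilaton structure function is governed by the centre of the target rather than by the expanding disc.

The order-two Hankel transform of $M^2/(M^2+Q^2)$ is $Q^2K_2(Qr)$. Plancherel's theorem therefore gives $\|\gamma(Q_1^2)-\gamma(Q_2^2)\|^2\le4V$ at every $b$. Next, using $\int_0^\infty dy\,y^5K_2^2(y)=32/5$,

$$
Q^2\int_0^\infty\frac{ds}{s^2}\|\gamma\|^2=\frac{64\pi}5C_0\Omega=\frac\pi4a^2f_gS(b),
$$

which is the sum rule. Finally, $Q^2K_2(Qr)\to2/r^2$ at small $r$, and $\int_0^\infty dy\,y^{-3/2}(1-\cos y)=\sqrt{2\pi}$. Hence, as $s\to\infty$,

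$$
\sigma\sim\frac{\sqrt5}8\,a^2\sqrt{\frac{f_gs}\pi}\int d^2b\,\sqrt{S(b)}. \tag{35}
$$

This has the same dependence on energy and profile as Eq. (30). After averaging over $s$, it lies below that bound by a factor of about 8. The example tests the inequalities and is not a construction of QCD.

## 6. Summary.

Local commutativity gives Eq. (16), a nonperturbative replacement for partial wave unitarity when the projectile is a virtual probe. With analyticity in $t$, it yields the slope boundary (2) for photons and gluons, with the Froissart–Martin constant $\pi/m_\pi^2$. With the momentum sum rule, it lowers the allowed growth of the gluon structure function from $1/x$ to $x^{-1/2}/\ln^2x$.

These results are conditional on properties 1–4, which are standard but have not been established mathematically for QCD. They hold for energy averages and are asymptotic. We have not estimated the energy at which they set in, so we make no comparison with HERA data. They concern the physical structure function $\mathcal G$, and not the scheme-dependent leading-twist density. Whether QCD grows more slowly than Eq. (3) permits, as weak-coupling estimates suggest, remains open.
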